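\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\na}{\nabla}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\uH}{\underline{H}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[2]{\medskip\noindent\underline{Step \##1} --- #2.}

\begin{document}

\title[Global regularity of $p$-alignment hydrodynamics]{Global regularity and critical exponents\\ in $p$-alignment hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{92D25, 35Q35, 35B44}
\keywords{flocking, nonlinear alignment, regularity, critical thresholds, critical exponents.}

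\begin{abstract}
We study the pressureless Euler equations driven by nonlinear \emph{$p$-alignment}, $p>2$. Their global strong solutions are known to align, but the existence of such solutions has remained open. For a constant influence function we derive a critical threshold which is met, at small amplitude, by every velocity profile whose level sets carry no mass. It applies for $p<3$ in one dimension and for $p<\frac{3+\sqrt5}{2}$ in all higher dimensions, and both exponents are sharp. For variable influence functions we give a threshold in terms of a Rayleigh quotient, and we construct open sets of global flocking solutions for every $2<p<3$. Finally, in contrast with $p=2$, smallness alone is not enough: for every $p>2$ there are data, arbitrarily small in any given $C^k$, which break down in finite time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Hydrodynamics of $p$-alignment}
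Our subject is the evolution of a density $\rho(x,t)$ and an $n$-dimensional velocity field $u(x,t)$ under nonlinear alignment,
\begin{equation}\label{eq:EA}
\left\{\begin{aligned}
&\rho_t+\na\cdot(\rho u)=0,\\
&u_t+u\cdot\na u=\int\phi(x-y)\,G\big(u(y,t)-u(x,t)\big)\rho(y,t)\,dy,
\end{aligned}\right.
\qquad G(\xi):=|\xi|^{p-2}\xi .
\end{equation}
We write $\ga:=p-2>0$. The data are given on a set $\Omega$, which is either the torus $\TT^n=(\rr/\mathbb Z)^n$ or a compact convex body in $\rr^n$. They consist of a density $\rho_0\in L^\infty_+(\Omega)$ of unit mass and a non-constant velocity $u_0\in C^1(\Omega)$. The velocity equation is imposed on the whole image of $\Omega$ under the flow, vacuum included. The influence function $\phi\in C^1$ is even, and
\[
0<\phi_-\le\phi\le\phi_+,\qquad |\na\phi|_\infty<\infty .
\]
Influence functions which decay at infinity are discussed in \S\ref{sec:damping}.

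System \eqref{eq:EA} is the mono-kinetic description \cite{Ta2023,BT2025} of the agent-based model
\[
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N\phi(x_i-x_j)G(v_j-v_i),
\]
a nonlinear version \cite{HHK2010} of the Cucker--Smale model \cite{CS2007}, which is the case $p=2$. Its particle paths $X(x,t)$ and their velocities $v(x,t)$ solve
\begin{equation}\label{eq:Lag}
X'=v,\qquad v'(x)=-\int_\Omega\phi\big(X(x)-X(y)\big)G\big(v(x)-v(y)\big)\rho_0(y)\,dy,\qquad (X,v)_{|t=0}=(x,u_0).
\end{equation}
This is a locally Lipschitz ODE in $C(\Omega)$ along which $\max|v|$ does not increase, so it has a unique global solution; see also \cite[Theorem 1.1]{CCT2026}. The mean velocity $\bar u=\int v\rho_0$ is conserved. Each path solves an ODE in $\rr^{2n}$ with a $C^1$ vector field, so $X$ and $v$ are $C^1$ in $x$.

A \emph{strong solution} $(\rho,u)\in L^\infty\times C^1$ of \eqref{eq:EA} exists exactly as long as $X(\cdot,t)$ is a diffeomorphism onto its image, and it is given by $u\circ X=v$ and $\rho\circ X=\rho_0/\det\na X$. If this fails in finite time we say that the solution \emph{breaks down}. The Lipschitz constant of $u$ is then unbounded, since otherwise $X$ would remain bi-Lipschitz.

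\subsection{Strong solutions align at an algebraic rate}
Let $V(t):=\max_{x,y\in\Omega}|v(x,t)-v(y,t)|$ and $V_0:=V(0)$. By uniqueness, $V(t)>0$ for all $t$.

\begin{thm}[Algebraic alignment \cite{BT2024,CCT2026}]\label{thm:align}
Set $\kappa:=2^{-\ga}\phi_-$. Then $V'\le-\kappa V^{1+\ga}$ almost everywhere. Consequently
\begin{equation}\label{eq:V}
V^\ga(t)\le\frac{1}{\ga\kappa(t+t_0)},\quad t_0:=\frac1{\ga\kappa V_0^\ga},\qquad\text{and}\qquad \int_0^tV^\ga\le\frac1\kappa\log\frac{V_0}{V(t)} .
\end{equation}
If $p<3$, then relative positions change by at most
\begin{equation}\label{eq:ell}
\int_0^\infty V\,dt\le\ell:=\frac{V_0^{1-\ga}}{(1-\ga)\kappa}.
\end{equation}
\end{thm}
The argument is short. Let $v_\pm$ be two velocities at distance $V$, and $e=(v_+-v_-)/V$. For any other velocity $w$, the numbers $(v_+-w)\cdot e$ and $(w-v_-)\cdot e$ are non-negative and add up to $V$. Hence $e\cdot\big(G(v_+-w)+G(w-v_-)\big)\ge2^{-\ga}V^{1+\ga}$, with both terms non-negative, and the claim follows from \eqref{eq:Lag}.

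\subsection{Critical thresholds and critical exponents}
Theorem \ref{thm:align} describes \eqref{eq:EA} only for as long as a strong solution exists. For $p=2$, global existence is decided by critical thresholds in the initial data. These were found in \cite{TT2014}, made exact in one dimension in \cite{CCTT2016}, and improved in two dimensions by He and Tadmor \cite{HT2017}. See \cite{CCT2026,CT2026} for the present theory in any dimension.

For $p>2$ much less is known. The large time results of \cite{Ta2023,BT2024} assume a global strong solution. Black and Tan \cite{BT2025} proved local existence and a continuation criterion. Measure-valued solutions for strongly singular kernels were obtained in \cite{CFP2025}. The closest work is that of Carrillo, Choi and Tadmor \cite{CCT2026}. From \eqref{eq:Lag} they construct global solutions of a relaxed system, with a Reynolds stress and a defect force which tend to zero as $t\to\infty$. Their criteria for these defects to vanish at all times are restricted to $p=2$. We are not aware of an earlier critical threshold for global regularity for any $p>2$, even with $n=1$ and constant $\phi$.

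We show that the answer is governed by the exponent
\begin{equation}\label{eq:pn}
p_n:=\begin{cases}3,& n=1,\\[1mm] \dfrac{3+\sqrt5}{2}\approx2.618,& n\ge2.\end{cases}
\end{equation}
Let $\phi\equiv1$. If $p<p_n$, every profile $U$ whose level sets carry no mass yields a global solution for $u_0=\ep U$ and small $\ep$ (Theorem \ref{thm:main}). If $p>p_n$, there are such profiles which break down at every amplitude (Theorem \ref{thm:sharp}). For variable $\phi$ we obtain sufficient conditions, which we do not claim to be sharp: an explicit threshold (Theorem \ref{thm:general}), and open sets of global solutions for all $2<p<3$ when $\phi$ varies little over the flock (Theorem \ref{thm:range}). A condition on the shape of $u_0$ cannot be avoided, because no $C^k$-neighborhood of the rest state is free of breakdown (Theorem \ref{thm:small}).

\subsection{Damping, residual and the finite horizon}\label{sec:damping}
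As in \cite{HT2017}, the derivative of the alignment force is split into a damping term and a commutator residual, which inherits the decay of $V$. We estimate the rest through the spectrum of a \emph{symmetric} matrix, which avoids the ill-conditioned eigenvectors of $M=\na u$. For \eqref{eq:EA} the splitting reads $M'+M^2=-HM+R$. In terms of $F:=\na X$ and $Y:=\na v=MF$, it becomes
\begin{equation}\label{eq:FY}
F'=Y,\qquad Y'=-HY+RF,\qquad F(0)=I,\quad Y(0)=\na u_0 .
\end{equation}
Here, with $\phi$ and $\na\phi$ evaluated at $X(x)-X(y)$,
\[
H:=\int\phi\;DG\big(v(x)-v(y)\big)\rho_0(y)\,dy,\qquad R:=-\int G\big(v(x)-v(y)\big)\otimes\na\phi\;\rho_0(y)\,dy .
\]
In operator norm, $|R|\le|\na\phi|_\infty V^{1+\ga}$. Since $DG(\xi)=|\xi|^\ga\big(I+\ga\,\xi\otimes\xi/|\xi|^2\big)$, the matrix $H$ is symmetric and
\begin{equation}\label{eq:spec}
hI\le H\le(1+\ga)hI,\qquad h:=\int\phi\,|v(x)-v(y)|^\ga\rho_0(y)\,dy;\qquad H=(1+\ga)h\ \text{ if } n=1 .
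\end{equation}
Denoting the smallest eigenvalue of $H$ by $\uH$, we get from \eqref{eq:FY}
\begin{equation}\label{eq:Duhamel}
|Y(t)|\le e^{-\int_0^t\uH}|\na u_0|+|\na\phi|_\infty\int_0^te^{-\int_{t'}^t\uH}\,V^{1+\ga}(t')|F(t')|\,dt' .
\end{equation}
For $p=2$ the damping is the scalar $\phi*\rho\ge\phi_-$. For $p>2$ there are two new difficulties. First, $H$ is at most of order $1/t$, and it is smaller still if the velocities concentrate near $v(x)$. Thus the constant in front of $1/t$ decides whether $Y$ is integrable. Second, $H$ has a \emph{spectral gap}, which can be as large as $\ga h$. This gap is the reason that $p_n<3$ for $n\ge2$.

Our goal will be the bound
\begin{equation}\label{eq:goal}
\sup_{x\in\Omega}\int_0^\infty|Y(x,t)|\,dt<1 .
\end{equation}
It keeps the Lipschitz constant of $X-x$ below a number less than one. The solution is then global, $\rho$ is uniformly bounded, and $|\na u|\lesssim|Y|$. If $p<3$, then \eqref{eq:ell} shows that $X-t\bar u$ converges uniformly to a bi-Lipschitz map, so $\rho(\cdot+t\bar u,t)$ converges weakly to a bounded profile. We call this a \emph{global flocking solution}.

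When $\Omega\subset\rr^n$ and $p<3$, the dynamics sees $\phi(x)$ only for $|x|\le\operatorname{diam}\Omega+\ell$. Hence our existence results apply to influence functions which decay at infinity. One modifies $\phi$ outside a ball of radius larger than $\operatorname{diam}\Omega$ on which it is positive, and takes $V_0$ small enough that the modification is never seen.

\section{Constant influence function}
\subsection{Global regularity}
In this section $\phi\equiv1$, so that $R=0$ and $\kappa=2^{-\ga}$. For $p=2$ the flow is explicit, and $\det F$ vanishes in finite time exactly when $\na u_0$ has a real eigenvalue below $-1$ \cite{CT2026}. For $p>2$ there is no such formula. All velocities solve the same equation
\begin{equation}\label{eq:granular}
v'=-(G*f_t)(v),\qquad f_t:=\text{the law of }v(\cdot,t)\text{ under }\rho_0,
\end{equation}
so $f_t$ solves a granular media equation \cite{BCP1997}. In particular, distinct velocities never meet. Set
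\[
\mu:=1\quad(n=1),\qquad \mu:=\frac1{1+\ga}\quad(n\ge2).
\]
Then $\uH\ge\mu(1+\ga)h$ by \eqref{eq:spec}, and $p<p_n$ is equivalent to $\ga<\mu$.

\begin{thm}[Critical threshold below the critical exponent]\label{thm:main}
Let $\phi\equiv1$ and $2<p<p_n$. Suppose that the data satisfy the following two conditions.

\noindent
(i) The velocities are not too concentrated: for some $r>0$,
\begin{equation}\label{eq:theta}
q:=\mu(1-8\theta)>\ga,\qquad \theta:=\sup_{z\in\rr^n}\int_{\{|u_0-z|<r\}}\rho_0\,dy .
\end{equation}
(ii) The velocity gradient satisfies
\begin{equation}\label{eq:CT}
|\na u_0|_\infty<2^{-\ga}(q-\ga)\Big(\frac r{2V_0}\Big)^\mu V_0^\ga .
\end{equation}
Then \eqref{eq:EA} has a global flocking solution, and $|\na u(\cdot,t)|_\infty\lesssim(1+t)^{-q/\ga}$.

In particular, if $U\in C^1(\Omega)$ and no level set $\{U=z\}$ has positive mass, then $u_0=\ep U$ yields a global flocking solution for all small $\ep>0$.
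\end{thm}

\begin{rmk}[on the threshold \eqref{eq:theta},\eqref{eq:CT}]
The last assertion follows from the first. If the law of $U$ has no atoms, then $\theta\to0$ as $r\to0$ by compactness, so (i) holds for $U$ with some $r$. It then holds for $\ep U$ with $\ep r$, and the two sides of \eqref{eq:CT} are of order $\ep$ and $\ep^\ga$. When $n=1$, the proof below requires \eqref{eq:CT} only for the negative part of $\partial_xu_0$, since $Y$ keeps its sign.
\end{rmk}

\begin{rmk}[on the exponent]
The value of $p_n$ can be guessed as follows. Velocities on a line contract like $t^{-1/\ga}$, which suggests $(1+\ga)h\sim1/(\ga t)$. Transversal gradients are damped only by $h$, so they should decay like $t^{-1/(\ga(1+\ga))}$. This is integrable when $\ga(1+\ga)<1$. The proof shows that, up to an error of order $\theta$, no configuration in any dimension does worse.
\end{rmk}

The sharp constant comes from the following inequality, which is proved in \S\ref{sec:lemma}.

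\begin{lem}\label{lem:sphere}
Let $0<\ga<1$, and let $\nu$ be a probability measure on the unit sphere of $\rr^n$ with $\int\omega\,d\nu(\omega)=0$. For $a,b$ in the closed unit ball set
\[
A=|\omega-a|,\quad B=|\omega-b|,\quad \alpha=1-|a|^2,\quad\beta=1-|b|^2,\quad\delta=|a-b| .
\]
Then, with the integrand defined as zero where $B=0$,
\begin{equation}\label{eq:sphere}
\int\Big(\frac{A^\ga}{B^\ga}-1\Big)\big(\beta A^2-\alpha B^2\big)\,d\nu\le2\ga\delta^2 .
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $x\in\Omega$. We bound $\int_0^th(x,\cdot)$ from below, in four steps. The other velocities must approach $v(x,t)$ by Theorem \ref{thm:align}, and we show that they cannot do so at a rate much larger than $(1+\ga)h$.

\step{1}{inversion about $v(x,t)$}
The compact set $K:=\{y\in\Omega:|u_0(y)-u_0(x)|\ge r\}$ has mass at least $1-\theta>0$. Put
\[
w(y,t):=v(y,t)-v(x,t)\quad(y\in\Omega),\qquad \zeta(y,t):=\frac{w(y,t)}{|w(y,t)|^2}\quad(y\in K).
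\]
Add to $K$ one isolated label $*$, with $\zeta(*,t)\equiv0$. Let $Q(t)^2$ be the maximal variance of $\zeta(\cdot,t)$ over all probability measures on $K\cup\{*\}$.

Fix a maximizing measure, with mean $\bar\zeta$. Mixing it with a small Dirac mass shows that $|\zeta(y)-\bar\zeta|\le Q$ for every $y\in K\cup\{*\}$. Since its variance equals $Q^2$, equality holds on its support. There we may write $\zeta=\bar\zeta+Q\omega$, where the law $\nu$ of $\omega$ is carried by the unit sphere and has mean zero. Using the label $*$ we also get $|\zeta|\le2Q$ on $K$. Since $|w|\le V$, and $|\zeta|\le1/r$ initially,
\begin{equation}\label{eq:Qends}
Q(t)\ge\frac1{2V(t)},\qquad Q(0)\le\frac1r .
\end{equation}

\step{2}{the dynamics of $Q$}
The differential of the inversion at $w=\zeta/|\zeta|^2$ is $J_\zeta\xi=|\zeta|^2\xi-2(\zeta\cdot\xi)\zeta$. It satisfies $|J_\zeta\xi|=|\zeta|^2|\xi|$ and $J_\zeta w=-\zeta$. By \eqref{eq:Lag},
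\[
\zeta'=\int_\Omega Z\big(\zeta,w(\tilde y)\big)\rho_0(\tilde y)\,d\tilde y,\qquad Z(\zeta,\tilde w):=-J_\zeta\big[G(w-\tilde w)+G(\tilde w)\big],\quad Z(0,\cdot):=0 .
\]
The function $Q^2$ is a maximum of $C^1$ functions of $t$ with locally uniformly bounded derivatives. It is therefore locally Lipschitz, and wherever it is differentiable, its derivative equals that of the variance under a maximizing measure. Thus, for almost every $t$,
\begin{equation}\label{eq:Qprime}
Q'=\int_\Omega\mathcal I(\tilde y)\rho_0(\tilde y)\,d\tilde y,\qquad \mathcal I(\tilde y):=\int\omega\cdot Z\big(\bar\zeta+Q\omega,w(\tilde y)\big)\,d\nu(\omega).
\end{equation}

\step{3}{an upper bound on $Q'$}
Write $\tilde w=w(\tilde y)$. Both $w-\tilde w$ and $-\tilde w$ lie in the ball of radius $V$, on which $|DG|\le(1+\ga)V^\ga$. Hence $|Z|\le(1+\ga)V^\ga|\zeta|$, and
\begin{equation}\label{eq:crude}
\mathcal I(\tilde y)\le2(1+\ga)V^\ga Q\qquad\text{for all }\tilde y\in\Omega .
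\end{equation}
For $\tilde y\in K$ we can do better. By Step \#1 there are $a\ne b$ in the closed unit ball with $\zeta(\tilde y)=\bar\zeta+Qa$ and $0=\bar\zeta+Qb$. In the notation of Lemma \ref{lem:sphere},
\[
\zeta=Q(\omega-b),\qquad \tilde w=\frac{a-b}{Q\delta^2},\qquad |w-\tilde w|=|\zeta-\zeta(\tilde y)|\,|w|\,|\tilde w|=\frac AB|\tilde w| .
\]
With $g:=(A/B)^\ga-1$, this gives $G(w-\tilde w)+G(\tilde w)=|\tilde w|^\ga\big(w+g(w-\tilde w)\big)$, and so
\[
Z=|\tilde w|^\ga\big(\zeta+g\,(\zeta+J_\zeta\tilde w)\big).
\]
The identities
\[
2\omega\cdot(\omega-b)=B^2+\beta,\qquad 2\omega\cdot(\omega-a)=A^2+\alpha,\qquad 2(\omega-b)\cdot(a-b)=B^2+\delta^2-A^2
\]
yield
\[
\begin{aligned}
\frac{2\delta^2}Q\,\omega\cdot(\zeta+J_\zeta\tilde w)&=\delta^2(B^2+\beta)+B^2(B^2+\beta-A^2-\alpha)-(B^2+\delta^2-A^2)(B^2+\beta)\\
&=\beta A^2-\alpha B^2 .
\end{aligned}
\]
The resulting formula for $\omega\cdot Z$ also holds at $\zeta=0$, where $B=0$, by the convention in the lemma. Since $\int\omega\cdot\zeta\,d\nu=Q$, Lemma \ref{lem:sphere} gives
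\begin{equation}\label{eq:fine}
\mathcal I(\tilde y)=Q|\tilde w|^\ga\Big(1+\frac1{2\delta^2}\int g\,(\beta A^2-\alpha B^2)\,d\nu\Big)\le(1+\ga)|\tilde w|^\ga Q,\qquad\tilde y\in K .
\end{equation}
We insert \eqref{eq:fine} on $K$ and \eqref{eq:crude} off $K$ into \eqref{eq:Qprime}, and obtain
\begin{equation}\label{eq:logQ}
(\log Q)'\le(1+\ga)h(x,t)+2(1+\ga)\theta V^\ga .
\end{equation}

\step{4}{the decay of $Y$}
Integrate \eqref{eq:logQ}, using \eqref{eq:Qends}, \eqref{eq:V} and $2(1+\ga)2^\ga\le8$:
\[
(1+\ga)\int_0^th\ge\log\frac r{2V_0}+(1-8\theta)\log\frac{V_0}{V(t)} .
\]
Since $\uH\ge\mu(1+\ga)h$, we deduce from \eqref{eq:Duhamel} and \eqref{eq:V} that
\[
|Y(x,t)|\le|\na u_0|_\infty\Big(\frac{2V_0}r\Big)^\mu\Big(\frac{V(t)}{V_0}\Big)^q\le|\na u_0|_\infty\Big(\frac{2V_0}r\Big)^\mu\Big(1+\frac t{t_0}\Big)^{-q/\ga}.
\]
The last factor has integral $2^\ga V_0^{-\ga}/(q-\ga)$. Hence \eqref{eq:CT} implies \eqref{eq:goal}.
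\end{proof}

\begin{rmk}
The number $Q$ is the circumradius of the inverted velocities together with the origin; for its description as a maximal variance see \cite{LM2022}. Up to normalization, it is the density at $v(x,t)$ of the Kulkarni--Pinkall metric \cite{KP1994} of the complement of $v(K,t)$. For $n=1$, the bound \eqref{eq:fine} is an infinitesimal form of the classical link between cross-ratios and the sign of the Schwarzian derivative \cite{MS1993}.
\end{rmk}

\subsection{An inequality on the sphere}\label{sec:lemma}
\begin{proof}[Proof of Lemma \ref{lem:sphere}]
Since $\beta\le2B$ and $\ga<1$, the integrand in \eqref{eq:sphere} is jointly continuous in $(\omega,a,b)$. It therefore suffices to treat $|a|,|b|<1$. We write $\av\cdot$ for the $\nu$-average, so that $\av{A^2}=1+|a|^2$ and $\av{B^2}=1+|b|^2$. The first two steps show that, for fixed $|b|<1$,
\begin{equation}\label{eq:D}
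D(a):=1+3|a|^2-(3+|a|^2)\,a\cdot b-\beta\av{A^3/B}\ge0,\qquad|a|\le1 .
\end{equation}

\step{1}{the case $|a|=1$}
Let $P$ be the orthogonal projection onto $a^\perp$. The vector $\delta^2(\omega-a)-A^2(b-a)$ has length $\delta AB$. Its component along $a$ is $\beta A^2/2$, and its projection is $W:=\delta^2P\omega-A^2Pb$, with $\av W=-2Pb$. By Cauchy--Schwarz and $\av{B^2}\le2$,
\[
\frac{\beta^2}4\av{\frac{A^4}{B^2}}=2\delta^2-\av{\frac{|W|^2}{B^2}}\le2\delta^2-\frac{|\av W|^2}{\av{B^2}}\le2\delta^2-2|Pb|^2=2(1-a\cdot b)^2 .
\]
Hence $\beta^2\av{A^3/B}^2\le\beta^2\av{A^2}\av{A^4/B^2}\le16(1-a\cdot b)^2$, which is \eqref{eq:D}.

\step{2}{the case $|a|<1$}
Direct computation gives $D(b)=0$ and $\na D(b)=0$. Restrict $D$ to a chord $a=b+te$, $|e|=1$, of the unit ball. Its polynomial part is cubic in $t$. For each $\omega$ we have $A^2=(t-t_\omega)^2+c^2$ for some $t_\omega$ and $c$. The function $\partial_t^2A^3$ is convex in $t$: its second derivative is $9c^4/A^5$ if $c\ne0$, and it equals $6|t-t_\omega|$ if $c=0$. Thus $D''$ is concave, and so is
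\[
t\mapsto\frac{D(t)}{t^2}=\int_0^1(1-s)D''(st)\,ds .
\]
By Step \#1 this function is non-negative at both ends of the chord, and \eqref{eq:D} follows.

We combine \eqref{eq:D} with $\av{AB}\ge\av{(\omega-a)\cdot(\omega-b)}=1+a\cdot b$ and $\av{\beta A^2-\alpha B^2}=2|a|^2-2|b|^2$ to find
\begin{equation}\label{eq:J1}
J_1:=\av{\Big(\frac AB-1\Big)(\beta A^2-\alpha B^2)}=\beta\av{A^3/B}-\alpha\av{AB}-2|a|^2+2|b|^2\le2\delta^2 .
\end{equation}

\step{3}{passage to $\ga<1$}
Since $\av{A^2-B^2}=\beta-\alpha$, we can rewrite
\[
J_1=\frac{(\beta-\alpha)^2}2+\av{(A-B)^2\Big(\frac{\alpha+\beta}2+\beta\frac AB\Big)} .
\]
Exchanging $a$ and $b$ in \eqref{eq:J1} gives
\[
J_2:=\frac{(\beta-\alpha)^2}2+\av{(A-B)^2\Big(\frac{\alpha+\beta}2+\alpha\frac BA\Big)}\le2\delta^2 .
\]
Moreover, $|A-B|\le\delta$ and $|\beta-\alpha|\le\delta|a+b|$, so that
\[
J_3:=\frac{(\beta-\alpha)^2}2+(\alpha+\beta)\av{(A-B)^2}\le\delta^2\Big(\frac{|a+b|^2}2+2-|a|^2-|b|^2\Big)\le2\delta^2 .
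\]
Introduce the positive weights
\[
c_1=\frac{(1+\ga)(2+\ga)}6,\qquad c_2=\frac{(1-\ga)(2-\ga)}6,\qquad c_3=\frac{1-\ga^2}3,
\]
whose sum is one, and put $c_0=\frac12(c_1+c_2)+c_3=\frac16(4-\ga^2)$. For $z>0$ and $\psi(z):=(z^\ga-1)/\ga$,
\[
z^2\psi(z)\le\frac{z^2-1}2+(z-1)^2(c_0+c_1z),\qquad -z\psi(z)\le-z\,\frac{z^2-1}2+(z-1)^2(c_0z+c_2).
\]
Indeed, each right side is the cubic Taylor polynomial of the left side at $z=1$, and both left sides have negative fourth derivative. Take $z=A/B$, multiply the first inequality by $\beta B^2$ and the second by $\alpha B^2/z$, add, and average. The result is
\[
\av{\psi(A/B)(\beta A^2-\alpha B^2)}\le c_1J_1+c_2J_2+c_3J_3\le2\delta^2 .\qedhere
\]
\end{proof}

\subsection{Breakdown beyond the critical exponent}
For $0<\theta<1$ we fix a smooth, odd, $1$-periodic function $\chi_\theta$ with $\chi_\theta'(0)=-1$, which vanishes for $\theta/2\le|x|\le1/2$.

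\begin{thm}[Sharpness of $p_n$]\label{thm:sharp}
Let $\phi\equiv1$ and $\Omega=\TT^n$.

\noindent
(i) If $n=1$ and $p\ge3$, then every non-constant $u_0$ leads to breakdown.

\noindent
(ii) If $n\ge2$, $p>p_n$ and $\rho_0\equiv1$, then there is a smooth $U$, whose level sets have measure zero, such that $u_0=\ep U$ leads to breakdown for every $\ep>0$.
\end{thm}

\begin{proof}
(i) Lift to $\rr$, and choose a maximum point $x_+$ and a minimum point $x_->x_+$ of $u_0$. Equation \eqref{eq:granular} preserves the order of velocities, so $V=v(x_+)-v(x_-)$ and
\begin{equation}\label{eq:Vlower}
V'=-\int\big((v(x_+)-w)^{1+\ga}+(w-v(x_-))^{1+\ga}\big)\,df_t(w)\ge-V^{1+\ga}.
\end{equation}
Since $\ga\ge1$, this gives $\int_0^\infty V=\infty$, and the two paths meet in finite time.

(ii) Take $U=(\sin2\pi x_1,\chi_\theta(x_2),0,\dots,0)$, with $\theta$ so small that $\eta:=(1+\ga)2^\ga\theta/\ga$ satisfies
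\begin{equation}\label{eq:eta}
\ga\eta<1,\qquad \frac1{\ga(1+\ga)}+\eta<1 .
\end{equation}
By \eqref{eq:V}, $(1+\ga)\theta V^\ga\le\eta/(t+t_0)$. The constants below may depend on $\ep$.

The law $f_t$ is carried by the $(v_1,v_2)$-plane and is even in $v_2$. Hence the $v_1$-axis is invariant under \eqref{eq:granular}, and $H$ is diagonal along it. The labels with $\chi_\theta(x_2)=0$ have mass at least $1-\theta$. Their velocities fill a segment of this axis with endpoints $v(\pm e_1/4,t)$; let $L(t)$ be its length. We treat these labels as in \eqref{eq:Vlower}, and use $|DG|\le(1+\ga)V^\ga$ for the others:
\[
L'\ge-L^{1+\ga}-\frac{\eta L}{t+t_0},\qquad\text{that is,}\qquad (L^{-\ga})'\le\ga+\frac{\ga\eta}{t+t_0}L^{-\ga}.
\]
Since $\ga\eta<1$, it follows that $L(t)\gtrsim(t+t_0)^{-1/\ga}$.

For labels $x=x_1e_1$, the matrices $Y$ and $F$ are diagonal, with $Y_{jj}(t)=Y_{jj}(0)\exp(-\int_0^tH_{jj})$. Given $T\ge1$, the mean value theorem provides such a label with $Y_{11}(T)=2L(T)$. At this label $\exp(-\int_0^TH_{11})\gtrsim T^{-1/\ga}$. A velocity on the axis contributes $1+\ga$ times as much to $H_{11}$ as to $H_{22}$, and therefore
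\[
0\le H_{22}\le\frac{H_{11}}{1+\ga}+\frac\eta{t+t_0} .
\]
Since $Y_{22}(0)=-\ep$, we conclude that, with $c>0$ independent of $T$,
\[
F_{22}(T)\le1-\ep T\,e^{-\int_0^TH_{22}}\le1-c\,T^{1-\frac1{\ga(1+\ga)}-\eta} .
\]
By \eqref{eq:eta} this is negative for large $T$, so $\det F$ vanishes in finite time.
\end{proof}

\begin{rmk}
The endpoint $p=p_n$ with $n\ge2$ is covered by neither Theorem \ref{thm:main} nor Theorem \ref{thm:sharp}.
\end{rmk}

\section{Variable influence functions: global regularity and breakdown}
\subsection{Global regularity}
When $\phi$ varies, velocities may cross and the inversion argument is no longer available. We control their concentration by the Rayleigh quotient $\lam$, defined by
\[
s^2:=\int|v-\bar u|^2\rho_0,\qquad E:=\frac12\iint\phi\big(X(x)-X(y)\big)|v(x)-v(y)|^p\rho_0(x)\rho_0(y)\,dxdy,\qquad\lam:=\frac E{s^p} .
\]
Let $s_0,\lam_0$ be the initial values, and let $d_0$ be the minimum of $\phi*\rho_0$ on the support of $\rho_0$. For $p<3$, with $\ell$ as in \eqref{eq:ell}, set
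\[
\sigma:=\frac{|\na\phi|_\infty\ell}{\phi_-},\qquad\lam_+:=e^\sigma\lam_0,\qquad d_-:=e^{-\sigma}d_0,\qquad\tau:=\frac1{\ga\lam_+s_0^\ga} .
\]
Finally, let $z_*$ be the unique positive root of the equation below, and define $c$ by
\begin{equation}\label{eq:root}
d_-z_*^{-\frac\ga{2-\ga}}-3\phi_+z_*=\lam_+,\qquad c:=\frac{\phi_-z_*}{\ga\lam_+} .
\end{equation}

\begin{thm}[Critical threshold for variable influence functions]\label{thm:general}
Let $2<p<3$, and suppose that the data satisfy the following two conditions.

\noindent
(i) The Rayleigh quotient is not too large: $c>1$, or equivalently
\begin{equation}\label{eq:Rayleigh}
\lam_+\Big(1+3\ga\frac{\phi_+}{\phi_-}\Big)<d_-\Big(\frac{\phi_-}{\ga\lam_+}\Big)^{\frac\ga{2-\ga}} .
\end{equation}
(ii) The gradient and the variation of the velocity satisfy
\begin{equation}\label{eq:CTgen}
\tau|\na u_0|_\infty+\frac{2|\na\phi|_\infty}\kappa(\tau V_0+\ell)<c-1 .
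\end{equation}
Then \eqref{eq:EA} has a global flocking solution.
\end{thm}

\begin{rmk}[on the threshold \eqref{eq:Rayleigh},\eqref{eq:CTgen}]\label{rmk:scaling}
For $u_0=\ep U$, the quotient $\lam_0$ does not depend on $\ep$, while $\sigma$ and the left side of \eqref{eq:CTgen} are $O(\ep^{1-\ga})$. So the theorem applies at small amplitude whenever \eqref{eq:Rayleigh} holds with $\lam_0,d_0$ in place of $\lam_+,d_-$.

As $\ga\to0$, the two sides of that inequality are $\lam_0|_{p=2}+O(\ga)$ and $d_0\big(1+\frac\ga2\log\frac1\ga+O(\ga)\big)$. It therefore holds for $p$ near $2$ as soon as $\lam_0|_{p=2}\le d_0$, however large $\phi_+/\phi_-$ is. By Parseval's identity, this includes every non-constant $U$ on $\TT^n$ when $\rho_0\equiv1$ and $\widehat\phi\ge0$. The resulting range of $p$ depends on $U$ and $\phi$.
\end{rmk}

\begin{proof}
We show that $\uH\ge c/(t+\tau)$, and then use the decay of the residual.

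\step{1}{the dynamics of $\lam$}
This step adapts the monotonicity of the Rayleigh quotient for homogeneous gradient flows, familiar from \cite{BH1980}. The logarithmic time derivative of $\phi(X(x)-X(y))$ is at most $|\na\phi|_\infty V/\phi_-$ in absolute value. By \eqref{eq:ell}, it follows that $\phi*\rho\ge d_-$ on the support of $\rho$. Symmetrization in $x$ and $y$ gives
\[
ss'=\int(v-\bar u)\cdot v'\rho_0=-E,\qquad E'\le\frac{|\na\phi|_\infty V}{\phi_-}E-p\int|v'|^2\rho_0 .
\]
The first identity implies $\int|v'|^2\rho_0\ge E^2/s^2$. Hence $\lam'/\lam=E'/E+pE/s^2\le|\na\phi|_\infty V/\phi_-$. Since $(s^{-\ga})'=\ga\lam$, we obtain
\begin{equation}\label{eq:s}
\lam(t)\le\lam_+,\qquad s^\ga(t)\ge\frac1{\ga\lam_+(t+\tau)} .
\end{equation}

\step{2}{a lower bound on the damping}
For $\xi,\tilde\xi\in\rr^n$,
\[
|\xi-\tilde\xi|^p\ge|\xi|^p+|\tilde\xi|^p-3\big(|\xi|^2|\tilde\xi|^\ga+|\xi|^\ga|\tilde\xi|^2\big).
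\]
To see this, normalize $|\xi|=1\ge|\tilde\xi|=z$, and use $(1-z)^p\ge1-3z^\ga$ and $z^p\le z^2$. Now fix $x\in\Omega$, and set $m_k:=\int|v(y)-v(x)|^k\rho_0(y)\,dy$. The inequality above gives
\[
E\ge d_-m_p-3\phi_+m_2m_\ga .
\]
We also have $m_2\ge s^2$ and, by H\"older's inequality, $m_2\le m_\ga^{\ga/2}m_p^{1-\ga/2}$. Thus $z:=m_\ga/m_2^{\ga/2}$ satisfies
\[
\lam_+\ge\frac E{m_2^{p/2}}\ge d_-z^{-\frac\ga{2-\ga}}-3\phi_+z .
\]
The right side decreases in $z$, so $z\ge z_*$. By \eqref{eq:spec} and \eqref{eq:s},
\begin{equation}\label{eq:Hlower}
\uH\ge\phi_-m_\ga\ge\phi_-z_*s^\ga\ge\frac c{t+\tau} .
\end{equation}

\step{3}{the residual}
Theorem \ref{thm:align} and integration by parts give
\[
\int_0^\infty(t+\tau)V^{1+\ga}\,dt\le-\frac1\kappa\int_0^\infty(t+\tau)V'\,dt\le\frac{\tau V_0+\ell}\kappa .
\]
Suppose $|F|\le2$ on $[0,T]$. By \eqref{eq:Hlower}, $\exp(-\int_{t'}^t\uH)\le\big(\frac{t'+\tau}{t+\tau}\big)^c$, whose integral over $t>t'$ is $\frac{t'+\tau}{c-1}$. Hence \eqref{eq:Duhamel} and \eqref{eq:CTgen} yield
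\[
\int_0^T|Y|\,dt\le\frac1{c-1}\Big(\tau|\na u_0|_\infty+\frac{2|\na\phi|_\infty}\kappa(\tau V_0+\ell)\Big)<1 .
\]
Thus $|F|$ never reaches $2$, and \eqref{eq:goal} follows.
\end{proof}

\subsection{The full range $2<p<3$}
Step \#3 used only the bound $\uH\ge c/(t+\tau)$ for some $c>1$. Near the minimum of the Rayleigh quotient, such a bound holds for all $p<3$.

Let $\Lambda(f):=\frac12\iint|w-\tilde w|^p\,df(w)df(\tilde w)$, defined on probability measures on $\rr^n$ with mean zero and variance one. We use the following known result.

\smallskip\noindent
\emph{For $2<p<3$, the functional $\Lambda$ has a unique minimizer $f_*$. If $n=1$, it has a density proportional to $(w_*^2-w^2)^{-(p-1)/2}$ on an interval $|w|<w_*$} \cite{Fr2022}. \emph{If $n\ge2$, it is the uniform measure on the unit sphere} \cite{DLM2022}.

\smallskip\noindent
These papers minimize, up to translation, the interaction energy with potential $|w|^p/p-|w|^2/2$. Optimizing over dilations shows that the two problems are equivalent. Write $\Lambda_*:=\Lambda(f_*)$. The first variation of the scale-invariant quotient under smooth displacements gives
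\begin{equation}\label{eq:EL}
(G*f_*)(w)=\Lambda_*w\qquad\text{on }\operatorname{supp}f_* .
\end{equation}

\begin{thm}[Global solutions for all $2<p<3$]\label{thm:range}
For every $n\ge1$ and $2<p<3$ there is $\eta>0$ with the following property. If $\phi_+\le(1+\eta)\phi_-$, then for every $\rho_0$ there is a non-empty open set of profiles $U\in C^1(\Omega)$ such that $u_0=\ep U$ yields a global flocking solution for all small $\ep>0$.
\end{thm}

\begin{rmk}[on the finite horizon]
By \S\ref{sec:damping}, the theorem applies to every even $\phi\in C^1(\rr^n)$ with $\phi(0)>0$, provided that $\operatorname{diam}\Omega$ is small. Together with Theorem \ref{thm:sharp}, it shows that for $n\ge2$ and $p_n<p<3$, regularity at small amplitude depends on the profile, even among those whose level sets carry no mass.
\end{rmk}

\begin{proof}
Set $w:=(v-\bar u)/s$, and let $f_t$ now denote the law of $w(\cdot,t)$. Put $\tilde\ga:=(1+\ga)/2\in(\ga,1)$.

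\step{1}{a set $\mathcal A$ on which $DG*f_*\ge\tilde\ga\Lambda_*I$}
If $n=1$, then $DG*f_*=(1+\ga)|\cdot|^\ga*f_*$ equals $\Lambda_*$ on $[-w_*,w_*]$ by \eqref{eq:EL}, and it is larger outside. We take $\mathcal A=\rr$.

If $n\ge2$, write $G*f_*=g(|w|)w/|w|$. The eigenvalues of $DG*f_*$ are $g'$ and $g/|w|$, and $g(1)=\Lambda_*$. The divergence of $G*f_*$ is $(n+\ga)|\cdot|^\ga*f_*$. It is radial and strictly subharmonic, hence strictly increasing in $|w|$. So its value $g'(1)+(n-1)g(1)$ on the unit sphere exceeds its mean $ng(1)$ over the unit ball, that is, $g'(1)>\Lambda_*$. We may therefore take for $\mathcal A$ a thin open annulus around the unit sphere, on whose boundary the field $\Lambda_*w-G*f_*$ points strictly into $\mathcal A$.

\step{2}{the profiles}
We require
\begin{equation}\label{eq:profiles}
\Lambda(f_0)<\Lambda_*+\eta,\qquad w(\Omega,0)\subset\mathcal A .
\end{equation}
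These conditions are open in $U$ and independent of $\ep$. To meet them, choose finitely many small disjoint cubes which carry nearly all the mass. Let $U$ be constant on each cube, with values in $\operatorname{supp}f_*$ chosen so that their law approximates $f_*$. Since $\operatorname{supp}f_*$ is an interval or a connected sphere, $U$ extends to a smooth map of $\Omega$ into it. We then take $\ep$ so small that $\sigma\le\eta$.

\step{3}{the damping}
Below, $o(1)$ refers to $\eta\to0$, uniformly in time and in the data. By \eqref{eq:s}, whose proof did not use \eqref{eq:Rayleigh} or \eqref{eq:CTgen},
\[
\Lambda_*\le\Lambda(f_t)\le\frac{\lam(t)}{\phi_-}\le\frac{\lam_+}{\phi_-}\le e^\eta(1+\eta)(\Lambda_*+\eta)=\Lambda_*+o(1).
\]
Since $\int|w|^pdf\le2\Lambda(f)$ and $p>2$, the sublevel sets of $\Lambda$ are compact in the Wasserstein metric $W_2$. Uniqueness of $f_*$ then gives $W_2(f_t,f_*)=o(1)$. It follows that $G*f_t=G*f_*+o(1)$ on bounded sets. Since $DG$ is H\"older continuous, also $DG*f_t=DG*f_*+o(1)$ uniformly. On bounded sets of $w$,
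\[
w'=s^\ga\Big(\lam w-\int\phi\,G\big(w-w(y)\big)\rho_0\,dy\Big)=\phi_-s^\ga\big(\Lambda_*w-(G*f_*)(w)+o(1)\big).
\]
For small $\eta$, therefore, $w$ never leaves $\mathcal A$. Since $H\ge\phi_-s^\ga(DG*f_t)(w)$, the bound \eqref{eq:s} gives
\[
\uH\ge\frac{\tilde\ga/\ga-o(1)}{t+\tau} .
\]
Fix $\eta$ so that the numerator is at least some $c>1$. By Remark \ref{rmk:scaling}, \eqref{eq:CTgen} holds with this $c$ for small $\ep$, and Step \#3 in the proof of Theorem \ref{thm:general} applies.
\end{proof}

\begin{rmk}
All the conditions in this proof are open, so the data obtained contain a non-empty open subset of $C^1(\Omega)$. For the solutions of Theorems \ref{thm:main}, \ref{thm:general} and \ref{thm:range} the flow is injective, so the Reynolds stress and the defect force of \cite{CCT2026} vanish at all times.
\end{rmk}

\subsection{Breakdown from arbitrarily small data}
For $p=2$ we have $H\ge\phi_-I$ and $V$ decays exponentially, so \eqref{eq:Duhamel} gives global regularity for all data which are small in $C^1$. Nothing of this kind holds for $p>2$.

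\begin{thm}[No threshold in terms of size alone]\label{thm:small}
Let $p>2$, $\Omega=\TT^n$, $\rho_0\equiv1$ and $\phi\in C^\infty$. For every $k\ge1$ there are smooth velocities $u_0$ of arbitrarily small $C^k$ norm which lead to breakdown.
\end{thm}

\begin{proof}
Fix $\theta\in(0,1)$ with $(1+\ga)\phi_+\theta\le\ga\kappa/2$. For a large integer $N$ let
\[
u_0=N^{-k-1}\chi_\theta(Nx_1)e_1,\qquad T:=N^{2k+1}.
\]
Then $\|u_0\|_{C^k}=O(1/N)$, and we may assume $V_0\le1$ and $t_0\ge1$.

By uniqueness, $v$ and $X-x$ point along $e_1$, depend only on $x_1$, and are odd and $1/N$-periodic. In \eqref{eq:Lag} we integrate over $y_2,\dots,y_n$ and average over the shifts $y_1\mapsto y_1+j/N$. This leaves a one-dimensional problem with influence function
\[
\phi_N(x)=\sum_{j\in\mathbb Z}\widehat\phi(jNe_1)e^{2\pi ijNx}\in[\phi_-,\phi_+].
\]
The number $\eta_N:=\|\phi_N-\widehat\phi(0)\|_{C^1}$ decays faster than any power of $N$, and $|R|\le\eta_N$.

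Oddness gives $|v|\le1$ and $\int G(v(y))\,dy=0$. Since $G$ is increasing, every label satisfies
\[
|v|'\le\Big|\int\phi_N\big(X(x)-X(y)\big)G(v(y))\,dy\Big|\le\eta_N .
\]
So the labels which start at rest, whose mass is at least $1-\theta$, keep $|v|\le\eta_Nt$. At the label $x=0$, where $v\equiv0$, this and \eqref{eq:V} give
\[
H\le(1+\ga)\phi_+\big(\theta V^\ga+(\eta_Nt)^\ga\big)\le\frac1{2(1+t)}+(1+\ga)\phi_+(\eta_Nt)^\ga .
\]
Hence $\exp(\int_0^tH)\le2\sqrt{1+t}$ on $[0,T]$ for large $N$.

Suppose that $F>0$ on $[0,T]$ at this label. Initially $Y=-N^{-k}$, and as long as $Y<0$ we have $F\le1$. During that time \eqref{eq:FY} gives, for large $N$,
\[
e^{\int_0^tH}\,Y(t)\le-N^{-k}+2\eta_N(1+T)^{3/2}\le-\tfrac12N^{-k}.
\]
Thus $Y$ stays negative on $[0,T]$, and $Y(t)\le-\frac14N^{-k}(1+t)^{-1/2}$. It follows that
\[
F(T)\le1-\tfrac12N^{-k}\big(\sqrt{1+T}-1\big)<0
\]
for large $N$, a contradiction.
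\end{proof}

\begin{rmk}
If $\phi\equiv1$ and $u_0=\ep\chi_\theta(x_1)e_1$, the labels at rest stay at rest. Then $H_{11}\le\frac1{2(t+t_0)}$ at $x=0$, and breakdown occurs for every $\ep>0$. So the hypothesis on level sets in Theorem \ref{thm:main} cannot be dropped for any $p>2$.
\end{rmk}

\end{document}
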